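\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vrep}{v^{\mathrm{rep}}}

\begin{document}

\title[Online Completion of a Monotone Array]{Optimal Online Completion of a Monotone Array: A Tight Lower Bound with Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent observations from a continuous distribution arrive one at a time. Each is either discarded or written into one of $n$ cells, and the stored values must always increase from left to right. Jain, King and Mizgerd (2026) showed that, if cells may be overwritten, then the array can be filled with $O(n\sqrt{\log n})$ observations on average. They left open the true order, for which only the trivial lower bound $n$ was known. We prove that every policy needs $\Omega(n\sqrt{\log n})$ observations with high probability. When overwriting is forbidden, we sharpen their estimate $(\frac12+o(1))\,n\log n$ for the optimal expected time to $\frac12 n\log n+O(n)$.

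\medskip
\noindent{\sc Key Words.} Online selection, monotone array, patience sorting, Markov decision problem, martingale, Poisson process, multiscale argument.

\medskip
\noindent{\sc Mathematics Subject Classification (2020).} Primary: 60C05, 90C40; Secondary: 60G44, 60G55, 68W27.
\end{abstract}

\maketitle

\section{Introduction}

In the problem of \emph{online completion} of a \emph{monotone array}, a decision maker has a row of $n$ empty cells and is shown independent random variables $X_1,X_2,\ldots$ with a common continuous distribution $F$. Each observation must at once be discarded or written into a cell, and at all times the stored values must be non-decreasing from left to right. In the game \emph{without replacement} one may write only into an empty cell. In the game \emph{with replacement} one may also write over an occupied cell, whose old value is then lost.

A policy $\pi$ may use the whole past and any independent randomization. We let $\tau_n(\pi)$ be the number of observations that have been seen when the array is first full, and we write $v_n$ and $\vrep_n$ for the infimum of $\E[\tau_n(\pi)]$ without and with replacement. Neither number depends on $F$.

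Jain, King and Mizgerd (2026, Theorems 1.1 and 1.3) proved that
\begin{equation}\label{eq:JKM}
v_n=\{\tfrac12+o(1)\}\,n\log n
\qquad\text{and}\qquad
\vrep_n=O(n\sqrt{\log n}).
\end{equation}
Their only lower bound for the second game was $\vrep_n\geq n$, and they posed the improvement of either bound on $\vrep_n$ as an open problem. Our main result shows that their upper bound has the right order.

\begin{theorem}[Completion with Replacement]\label{thm:main}
There is a constant $c>0$ such that, in the game with replacement, one has
\begin{equation}\label{eq:main}
\sup_\pi\,\P\big(\tau_n(\pi)\leq c\,n\sqrt{\log n}\,\big)\rightarrow0
\qquad\text{as } n\rightarrow\infty .
\end{equation}
Consequently, $\vrep_n=\Theta(n\sqrt{\log n})$.
\end{theorem}

A simpler use of the same ingredients reduces the error in the first half of \eqref{eq:JKM} to a linear term.

\begin{theorem}[Completion without Replacement]\label{thm:norep}
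As $n\rightarrow\infty$, one has
\[
v_n=\tfrac12\,n\log n+O(n).
\]
\end{theorem}

The proofs draw on two earlier lines of work. One suggests the approach to Theorem \ref{thm:norep}, and the other describes what overwriting can achieve.

\subsection*{\sc First Connection: Online Selection of a Monotone Subsequence}\mbox{}\medskip

If the cells must be filled from left to right, one has the quickest selection problem of Arlotto, Mossel and Steele (2016), which is dual to the problem of Samuels and Steele (1981). Arlotto, Nguyen and Steele (2015) proved a central limit theorem for the latter. They built a martingale from the value functions, and they controlled its jumps through the \emph{curvature} of those functions. They also used the invariance of the problem under a change of scale to carry out each estimate in the model that suits it. Following Tao, they call this \emph{spending symmetry}.

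For Theorem \ref{thm:norep} we follow them in pairing a martingale with curvature, but here the state is a whole array, and explicit functions have to stand in for the value functions. Convexity identifies the placements that can help, and it bounds the jumps of the associated supermartingale. The proof of Theorem \ref{thm:main} has a loose resemblance to theirs. A concave function lets us pass to ever smaller crowded parts of the array, and the symmetry between value and time turns a \emph{brief} delay of the decision maker into a smaller copy of the original problem. A variance bound for a sum of martingales then finishes the proof.

Comparison with explicit test functions is familiar in online selection; see, for example, Gnedin and Seksenbayev (2019). The observation that only placements at the end of an empty run make real progress is due to Jain, King and Mizgerd (2026), who used a piecewise linear potential. The idea of following a nested sequence of crowded intervals comes from lower bounds for online labeling, such as that of Bul\'anek, Kouck\'y and Saks (2015).

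\subsection*{\sc Second Connection: Patience Sorting and Hammersley's Process}\mbox{}\medskip

The upper bound for $\vrep_n$ in \eqref{eq:JKM} comes from running patience sorting in blocks of about $\sqrt{\log n}$ cells. More generally, overwritten values move like the particles in the process of Hammersley (1972) and Aldous and Diaconis (1995), and the flow of such particles is limited by the lengths of monotone subsequences.

This suggests the answer. Scale the values to $[0,n]$, and count $n$ observations as one unit of time. In a crowded neighborhood, the interval of values that can fill a given hole should widen only at bounded speed. The hole should then survive for time $T$ with probability $\exp\{-O(T^2)\}$.

The trouble is that a policy need not leave holes in crowded neighborhoods. It can work in small batches beside a long unused stretch of values, and it can push a batch into that stretch whenever a hole persists. Thus it is not enough to watch one hole. Our proof delays many batches, each for a short time, until one of them has no room to escape.

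\subsection*{\sc Organization of the Analysis}\mbox{}\medskip

Section \ref{se:norep} introduces a Poisson model and proves Theorem \ref{thm:norep}. The proof of Theorem \ref{thm:main} uses the model but not that theorem.

That proof begins with three deterministic sections. Section \ref{se:moves} bounds the number of cells that overwriting can move, and Section \ref{se:holding} solves a combinatorial game in which this bound is the only constraint. Section \ref{se:shield} uses the game to construct a small ad hoc region whose emptiness prevents completion. Probability returns in Section \ref{se:pockets}, where we find many places to use this construction, and in Section \ref{se:lower}, where we show that it succeeds in one of them. Section \ref{se:conclusion} lists three open problems.

\section{Curvature and Martingales: The Game without Replacement}\label{se:norep}

Take $F$ to be uniform on $[0,a]$, and let the observations arrive at the times of an independent Poisson process of rate $a$. The pairs (value, time), which we call \emph{points}, then form a Poisson process of unit intensity on $[0,a]\times(0,\infty)$. A policy that consults the clock is just a randomized policy for the original game. If $\sigma$ is the time at which the array becomes full, then Wald's identity gives
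\begin{equation}\label{eq:wald}
\E[\tau_n(\pi)]=a\,\E[\sigma].
\end{equation}

In this section we take $a=n+1$ and forbid replacement. A \emph{gap} of \emph{index} $k\geq2$ is a maximal run of $k-1$ empty cells, and its \emph{length} $\ell$ is the length of the interval of values that it can receive. Initially there is one gap, with $k=\ell=n+1$.

Fix a deadline $T$. At time $t<T$, we give a gap the \emph{level} $y=2(T-t)\ell/k$, and we multiply distances within its interval by $2(T-t)$, so that they range over $[0,ky]$. Suppose an observation at scaled distance $\xi$ from the left end is written into the $j$th empty cell. It leaves gaps whose indices and levels are
\begin{equation}\label{eq:children}
\Big(j,\ \frac{\xi}{j}\Big)\qquad\text{and}\qquad\Big(k-j,\ \frac{ky-\xi}{k-j}\Big),
\end{equation}
where index one means that no gap is left on that side. After we multiply all rates by $2(T-t)$, observations fall in $d\xi$ at rate $d\xi$, while between placements $e^{-y}$ grows at rate $2ye^{-y}$.

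\begin{proposition}[Lower Tail of the Completion Time]\label{pr:lowertail}
For every policy without replacement and every $T>0$, one has
\[
\P(\sigma\leq T)\leq\exp\{-\tfrac16(n+1)e^{-2T}\}.
\]
\end{proposition}

\begin{proof}
Give a gap the weight $\psi=ke^{-y}/6$ if $k\geq3$, and the weight $\psi=-\log(1-e^{-y}/3)$ if $k=2$. In both cases $\psi\geq ke^{-y}/6$. Let $Y_t$ be the product of $e^{-\psi}$ over the gaps at time $t$. Since $Y_T=1$ when $\sigma\leq T$, it suffices to show that $Y_t$ is a supermartingale. An observation affects just one gap, so we can check the gaps separately.

For $k=2$, the factor $1-e^{-y}/3$ falls at rate $2ye^{-y}/3$. It jumps up by $e^{-y}/3$ at rate at most $2y$, so its drift is non-positive.

For $k\geq3$, convexity of the exponential gives
\begin{equation}\label{eq:jensen}
je^{-\xi/j}+(k-j)e^{-(ky-\xi)/(k-j)}\geq ke^{-y}.
\end{equation}
Hence the total weight can fall only if an end cell of the gap is used. If the observation has scaled distance $\xi$ from that end, then the fall is at most $\psi g(\xi)$, where
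\[
g(\xi)=\Big\{1-\frac{k-1}{k}\,e^{(\xi-y)/(k-1)}\Big\}_+ .
\]
The function $g$ is non-increasing, so we may always use the distance to the nearer end in this bound. Taking $j=1$ in \eqref{eq:jensen}, we also find $\psi g(\xi)\leq e^{-\xi}/6$. Since $e^x-1\leq x+x^2$ on $[0,1]$, the drift is non-positive provided that
\begin{equation}\label{eq:gbound}
\int_0^{ky/2}g(\xi)\,(1+e^{-\xi}/6)\,d\xi\leq y .
\end{equation}

If $y\leq1$, we use $g(\xi)\leq(1+y-\xi)_+/k$. The average of $(1+y-\xi)_+$ over $[0,ky/2]$ is at most its average over $[0,3y/2]$, which equals $1+y/4$. The left side of \eqref{eq:gbound} is therefore at most $\frac76\cdot\frac58\,y<y$.

If $y\geq1$, we set $\xi^*=y+(k-1)\log\{k/(k-1)\}$, so that $1.81\leq\xi^*\leq y+1$. We then have
\[
\int_0^\infty g(\xi)\,d\xi=\xi^*-(k-1)\big(1-e^{-\xi^*/(k-1)}\big)
\leq y+1-2(1-e^{-0.905})<y-\tfrac16 .
\]
Since $g\leq1$, this proves \eqref{eq:gbound}.
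\end{proof}

For the upper bound, we perturb the weights so that a well-aimed placement in the middle of a large gap gives a strict gain.

\begin{proposition}[A Policy with Bounded Excess]\label{pr:upper}
There is a policy without replacement for which $\E[\sigma]\leq\frac12\log n+O(1)$.
\end{proposition}

\begin{proof}
Set $T=\frac12\log n$, $k_0=24^4$ and $y_0=2k_0$, and take $n$ so large that $2T>y_0$. Put $w_k=Ak\,e^{-10/\sqrt k}$ for $k\geq k_0$ and $w_k=e^{k-k_0}w_{k_0}$ for $2\leq k\leq k_0$. Here $A$ is a constant chosen so that $w_k\geq k$ for all $k$. Note that $w_j\leq Aj\,e^{-10/\sqrt j}$ for all $j\geq k_0/4$.

A gap has weight $w_ke^{-y}$ until the first time that $y\leq y_0$. We then call it \emph{late} and freeze its weight for good. In a gap that is not late, the policy acts as follows.
\begin{enumerate}[(i)]
\item If $k=2$, it accepts every feasible observation.
\item If $3\leq k\leq k_0$, it accepts observations within scaled distance $y+k-1$ of an end, and it puts them in the cell at that end.
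\item If $k>k_0$, it does the same within scaled distance $y$. In addition, for each integer $j\in[k/4,3k/4]$, it uses the $j$th empty cell when $\xi=jy+\zeta$ with $|\zeta|<\min\{y/2,\,k^{3/4}/8\}$.
\end{enumerate}
These acceptance windows are disjoint. To see that the total weight is a supermartingale, we check that the relative fall in weight has integral at least $2y$ with respect to $d\xi$.

This is clear in case (i). In case (ii), each end contributes
\[
\int_0^{y+k-1}\{1-e^{-1+(\xi-y)/(k-1)}\}\,d\xi\geq y.
\]
In case (iii), each end contributes at least $y-\min\{y,k\}$. By \eqref{eq:children} and $10(\sqrt{4/3}-1)>1.5$, a middle placement multiplies the weight by at most
\[
e^{-1.5/\sqrt k}\;\frac{je^{-\zeta/j}+(k-j)e^{\zeta/(k-j)}}{k}
\leq e^{-1.5/\sqrt k}\Big(1+\frac{16\zeta^2}{3k^2}\Big)\leq1-\frac1{\sqrt k}.
\]
There are at least $k/3$ middle windows, so together they contribute at least
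\[
\tfrac13\sqrt k\,\min\{y,\,k^{3/4}/4\}\geq2\min\{y,k\}.
\]
This completes the check.

By time $T$ every gap has been filled or has become late. A late gap has weight at least $ke^{-y_0}$, so the expected sum of the indices of the late gaps is at most $e^{y_0}w_{n+1}e^{-2T}=O(1)$.

Next, follow one line of descent from the initial gap. A placement in case (ii) lowers the level by at most one, and there are at most $k_0-2$ of these. An end placement in case (iii) does not lower the level. A middle placement lowers it by at most $k^{-1/4}/2$ and multiplies $k$ by at most $3/4$, so these losses sum to less than one. Each loss occurs at a level above $y_0=2k_0$, and at any fixed time the level is proportional to $\ell/k$. Hence every gap has $\ell/k\geq1/2$ when it becomes late.

We finish each late gap with the rule of Jain, King and Mizgerd (2026): accept observations within distance $\ell/k$ of an end, and put them in the cell at that end. This rule never lowers $\ell/k$, so it fills cells at rate at least one. The expected sum of the times needed by the late gaps is therefore $O(1)$, and $\sigma$ is at most $T$ plus this sum.
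\end{proof}

Integration of the bound in Proposition \ref{pr:lowertail} gives $\E[\sigma]\geq\frac12\log n-O(1)$ for every policy. Theorem \ref{thm:norep} now follows from Proposition \ref{pr:upper} and \eqref{eq:wald}.

\section{The Limits of Overwriting}\label{se:moves}

From here on we allow replacement and use the Poisson model with $a=n$. We may assume that no two points share a value or a time. A \emph{chain} is a set of points whose values, read in order of time, are increasing or decreasing. The next lemma is a form of the standard path argument for Hammersley's process.

\begin{lemma}[Displacement Bound]\label{lm:displace}
Let $S$ be a closed interval, and suppose that no chain in $S\times(s,t]$ has more than $d$ points. Then at most $2d$ cells hold a value outside $S$ at some time in $[s,t]$ and hold a value in $S$ at time $t$.
\end{lemma}

\begin{proof}
For such a cell $i$, let $e(i)\in(s,t]$ be the last time at which its value changes from one outside $S$ to one inside $S$. Let $i_1<\cdots<i_k$ be the cells for which the old value was above $S$. Just before time $e(i_j)$, the cell $i_{j+1}$ is empty or holds a value above $S$. Hence $e(i_j)<e(i_{j+1})$.

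Let $P_k$ be the point stored in $i_k$ at time $t$. Suppose that $P_{j+1}$ was written into $i_{j+1}$ at a time $u\geq e(i_{j+1})$, and let $P_j$ be the point stored in $i_j$ at time $u$. This point arrived during $[e(i_j),u)$, so its value lies in $S$. Its value is also smaller than that of $P_{j+1}$. Thus $P_1,\ldots,P_k$ is a chain, and $k\leq d$. The cells that enter from below are treated in the same way.
\end{proof}

We also need the usual first moment estimate. For a rectangle of area $A$ and an integer $k\geq1$, one has
\begin{equation}\label{eq:chain}
\P(\text{the rectangle contains a chain of $k$ points})\leq\frac{2A^k}{(k!)^2}\leq2\Big(\frac{e^2A}{k^2}\Big)^k .
\end{equation}
This remains true for any point process whose predictable intensity is at most one. To see this, count the chains and integrate out their points from last to first.

\section{A Holding Game}\label{se:holding}

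This section concerns a deterministic game that is played during the time interval $(0,1]$. There is a closed interval $J$, and there is a row of \emph{blocks} $1,\ldots,R_*$. An opponent \emph{opens} the blocks one at a time, in any order and at any times. When block $b$ opens, it receives a real \emph{position} $x_b$.

A second player, the \emph{keeper}, may put a block \emph{on hold} at the instant it opens, and may release it later. A block is \emph{live} if it is unopened or on hold. At some time the keeper may \emph{stop} and name an interval.

\begin{definition}[Layout]
Suppose that all blocks have opened. A \emph{layout} is a list of closed intervals $S_1,\ldots,S_{R_*}\subseteq J$, with $\max S_b\leq\min S_{b+1}$, such that every non-empty set $\cG$ of blocks satisfies
\begin{equation}\label{eq:layout}
\#\{b\in\cG:x_b\notin S(\cG)\}\leq|S(\cG)|^{1/2}.
\end{equation}
Here $S(\cG)$ is the smallest interval that contains $S_b$ for all $b\in\cG$.
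\end{definition}

By the \emph{median} of $m$ numbers we mean the $\lceil m/2\rceil$th smallest. From \eqref{eq:layout} we get a principle that we use repeatedly:
\begin{equation}\label{eq:median}
\begin{gathered}
\text{if } |S(\cG)|<m^2/4, \text{ then the median of the positions}\\
\text{of any $m$ members of $\cG$ lies in } S(\cG).
\end{gathered}
\end{equation}

\begin{proposition}[The Keeper's Rule]\label{pr:keeper}
Let $R_0$ be a sufficiently large constant. If $R_*\geq R_0$ and $|J|\leq R_*/10$, then the keeper has a non-anticipating rule with the following properties.
\begin{enumerate}[\rm(i)]
\item Until the keeper stops, time is divided into stages. Each stage has a size $R\in[R_0,R_*]$ that is known when it begins. During the stage at most $R^{0.29}$ blocks are on hold at once. Each hold lasts for time at most $R^{-0.3}$ and does not outlast the stage.
\item If the keeper stops, then the named interval $U$ has $|U|\leq2R_0$.
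\item Suppose that all blocks have opened by time $t_1$ and that they have a layout. Then the keeper stops at a time $t_0\leq t_1$, and some block $b$ that is live at time $t_0$ has $S_b\subseteq U$ and $|S_b|<1$.
\end{enumerate}
\end{proposition}

What matters in (i) is that the number of holds times their duration is a negative power of $R$.

\subsection*{\sc Zones and Cuts}\mbox{}\medskip

Set $\theta=0.005$, and consider the concave function
\[
\varphi(f)=f+f^{1-\theta}.
\]
For $1\leq f'\leq f$ one has $f\leq\varphi(f)\leq2f$ and $\varphi(f)/\varphi(f')\leq f/f'$.

A \emph{zone} is a pair $(\cB,U)$, where $\cB$ is a non-empty set of blocks and $U$ is a closed interval. Its \emph{ratio} is $|U|/\varphi(|\cB|)$, and a zone of ratio at most $1/5$ has $|U|<|\cB|$. Given a layout, we call the zone \emph{valid} if $S(\cB)\subseteq U$.

A \emph{run} of $\cB$ is a non-empty set $\cG$ of consecutive members of $\cB$. Let $\cB'$ and $\cB''$ be the members of $\cB$ before and after $\cG$. We say that the run is \emph{$R$-thin} if
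\[
|\cG|\leq\eta\min\{|\cB'|,|\cB''|\},\qquad\text{where } \eta=\tfrac12\theta R^{-\theta}.
\]

\begin{lemma}[Thin Runs]\label{lm:thin}
Suppose that $|\cB|\leq R$ and that $R$ is sufficiently large. Among any $\lceil R^{0.01}\rceil$ disjoint runs of $\cB$, at least one is $R$-thin. For an $R$-thin run, one has
\begin{equation}\label{eq:concave}
\varphi(|\cB'|)+\varphi(|\cB''|)\geq\varphi(|\cB|).
\end{equation}
\end{lemma}

\begin{proof}
List the runs in order, and let $P_i$ and $Q_i$ count the members of $\cB$ before and after the $i$th run. Suppose that no run is thin. The indices with $P_i\leq Q_i$ form an initial segment, and on this segment $P_{i+1}>(1+\eta)P_i$. Since $P_2\geq1$, the segment has at most $2+\log R/\log(1+\eta)$ members. The same bound holds for the other indices. There are thus only $O(R^{\theta}\log R)$ runs, which is a contradiction.

For \eqref{eq:concave}, let $f_1\leq f_2$ be the sizes of $\cB'$ and $\cB''$. Concavity gives
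\[
\varphi(|\cB|)-\varphi(f_2)\leq(1+\eta)f_1\varphi'(f_1)
\leq f_1\{1+(1-\theta)f_1^{-\theta}+2\eta\}\leq\varphi(f_1).\qedhere
\]
\end{proof}

To \emph{cut} a zone $(\cB,U)$ at a thin run $\cG$ and a number $x$, we first replace $x$ by the nearest point of $U$. We then form the zones
\[
(\cB',\,U\cap(-\infty,x])\qquad\text{and}\qquad(\cB'',\,U\cap[x,\infty)).
\]
By \eqref{eq:concave}, one of these has ratio no larger than that of $(\cB,U)$, and we call it the \emph{better part}. If $(\cB,U)$ is valid and $x\in S(\cG)$, then both parts are valid.

\begin{lemma}[Trimming]\label{lm:trim}
There is a constant $f_0$ with the following property. Using only the positions seen so far, one can reduce any zone of ratio at most $1/5$ to a subzone, of no larger ratio, whose number $f$ of blocks satisfies
\[
f<f_0\qquad\text{or}\qquad\#\{\text{open blocks in the subzone}\}<f^{0.52}.
\]
The subzone is valid whenever the original zone is valid.
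\end{lemma}

\begin{proof}
If both conditions fail, then the zone has $\lceil f^{0.01}\rceil$ disjoint runs that each contain $\lceil2\sqrt f\,\rceil$ open blocks. Cut at an $f$-thin one, using the median position of its open blocks, and keep the better part. Since $|U|<f$, validity is preserved by \eqref{eq:median}. Repeat for as long as necessary.
\end{proof}

\subsection*{\sc One Stage of the Rule}\mbox{}\medskip

A stage of size $R\geq R_0$ begins with a zone of $R$ unopened blocks. Let $\alpha$ be its ratio, set
\[
\beta=\alpha(1+R^{-0.004}),
\]
and assume that $\beta\leq1/5$. We also set
\[
z=\lceil R^{0.505}\rceil,\qquad z_0=z-\lceil2\sqrt R\,\rceil,\qquad
q=\lceil R^{0.01}\rceil,\qquad m=\lceil3R^{0.26}\rceil .
\]

Divide the blocks of the zone, in order, into \emph{squads} of $z$ blocks, and discard the remainder. The keeper maintains a list of squads, which at first contains all of them, and an interval $U$, which at first is the interval of the given zone. The \emph{main zone} consists of $U$ and all blocks of the listed squads, whether they are live or not. The keeper obeys five instructions.

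\begin{enumerate}[(a)]
\item A listed squad \emph{wakes} when $\lceil2\sqrt R\,\rceil$ of its blocks have opened. The median position of these blocks is the position of the squad. The other $z_0$ blocks, together with the interval $(-\infty,\infty)$, form a zone that we call a \emph{piece}. A block that opens while it is in a piece of a listed squad is put on hold. It is released when it no longer belongs to such a piece.

\item When a piece with an unbounded interval has $qm$ open blocks, choose $q$ disjoint runs with $m$ open blocks each. Cut at an $R$-thin run, using the median position of its open blocks, and replace the piece by both parts. At most one of these has a bounded interval. If that part has ratio greater than $\beta$, it is \emph{dropped}. If it has ratio at most $\beta$, it becomes the only piece of its squad, and the squad is \emph{committed}. The piece of a committed squad is kept trimmed by Lemma \ref{lm:trim}.

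\item When $q$ listed squads are awake, cut the main zone at an $R$-thin one, using the position of that squad. Keep only the better part.

\item After every $R^{-0.3}$ units of time, remove all awake squads from the list.

\item End the stage as soon as the main zone has at most $R^{0.9}$ blocks.
\end{enumerate}

At most $q$ listed squads are awake at once. An uncommitted squad has at most two pieces, so it has at most $2qm$ blocks on hold. A committed squad has at most $\max\{f_0,z^{0.52}\}\leq2qm$ blocks on hold. The total is at most $2q^2m\leq R^{0.29}$, and instruction (d) limits the duration of each hold. This gives property (i) of Proposition \ref{pr:keeper}.

\begin{lemma}[Output of a Stage]\label{lm:stage}
Suppose that there is a layout for which the initial zone is valid. At the end of the stage, the keeper can find from the positions seen so far a valid zone of at most $R^{0.9}$ live blocks whose ratio is at most $\beta$.
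\end{lemma}

\begin{proof}
Since $|U|<R$, the principle \eqref{eq:median} shows that the cuts in (c) keep the main zone valid. They do not raise its ratio. Instruction (d) is used at most $R^{0.3}$ times, and each use removes at most $qz$ blocks from more than $R^{0.9}$. The initial discard removes fewer than $z$ blocks. Hence the final main zone is non-empty, and its ratio is at most $\alpha\{1+O(R^{-0.085})\}$. Let $p$ be its number of squads.

First suppose that $p\geq R^{0.015}$. We take the interval $U$ together with the unopened blocks of the listed squads that are still asleep. There are at least
\[
(p-q)z_0=pz\{1-O(R^{-0.005})\}
\]
of these, so the ratio is at most $\beta$.

Now suppose that $p<R^{0.015}$. We then have
\[
|U|<pz\leq2R^{0.52}<m^2/4 .
\]
By \eqref{eq:median}, every cut that (b) has made in an unbounded piece of a currently listed squad used a number $x\in S(\cG)$. All past and present pieces of these squads are therefore valid. If one of the squads is committed, we take its piece.

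If none is committed, let $\cA$ be the union of the initial pieces of the awake listed squads and the unopened blocks of the sleeping ones. We have $pz_0\leq|\cA|\leq R$. Starting from $(\cA,U)$, repeat in their original order all of the cuts that (b) made in these squads, and keep both parts each time. Each run is still $R$-thin, since it has at least as many blocks on either side as before.

We obtain valid zones whose intervals divide $U$. By \eqref{eq:concave}, one of them has ratio at most
\[
|U|/\varphi(pz_0)\leq\alpha\{1+O(R^{-0.005})\}\leq\beta .
\]
Each dropped piece lies between two of the cuts, so it is itself one of these zones, and its ratio exceeds $\beta$. The zone that we have found therefore contains no block of a dropped piece, and all of its blocks are live.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:keeper}]
The first stage starts with all $R_*$ blocks and the interval $J$, so its ratio is at most $1/10$. After each stage, the keeper trims the zone of Lemma \ref{lm:stage}. If at least $R_0$ of the remaining blocks are unopened, then these unopened blocks and the current interval start the next stage. Otherwise the keeper stops and names the current interval. In that case the trimmed zone has fewer than $2R_0$ blocks.

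If a new stage has size $R$, then the removal of the open blocks has multiplied the ratio by at most $1+R^{-0.004}$. The successive sizes satisfy $R_0\leq R_{j+1}\leq R_j^{0.9}$ for $j\geq1$, so for large $R_0$ we have
\[
\prod_{j\geq1}(1+R_j^{-0.004})^2\leq2 .
\]
Thus $\beta\leq1/5$ in every stage, and (ii) follows.

If there is no layout, the construction in Lemma \ref{lm:stage} may fail to produce a zone of ratio at most $\beta$. The keeper then stops and names a single point, so (i) and (ii) still hold.

Finally, assume the hypotheses of (iii). An unfinished stage has more than $R^{0.9}/z>q$ listed squads, and fewer than $q$ of them are awake. This is impossible once all blocks are open, so the keeper has stopped by time $t_1$. The last zone $(\cB,U)$ is valid, its blocks were live at the stopping time, and $|U|<|\cB|$. Hence $|S_b|<1$ for some $b\in\cB$.
\end{proof}

\section{Spending Symmetry: Shields at Every Scale}\label{se:shield}

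We now return to the array. A \emph{task} consists of a closed interval $J$, a time interval $(s,s+h]$, and a set of $M$ cells that are empty at time $s$. The cells need not be consecutive. The task is \emph{achieved at time $t$} if all $M$ cells then hold values in $J$. The decision maker remains free to use other cells and values outside $J$.

A \emph{shield} for the task assigns to each $t\in(s,s+h]$ a finite union of intervals $W_t\subseteq J$ that is determined by the history before time $t$. A point $(x,t)$ \emph{hits} the shield if $x\in W_t$. For $N\geq1$, we call a set of points \emph{$N$-tame} if, in every rectangle of area $A$ with sides parallel to the axes, its chains have at most $3\max\{A,N\}^{1/2}$ points.

Stretching values and shrinking time by the same factor changes none of these notions. What matters about a task is therefore just $M$ and the area per cell $|J|h/M$. This symmetry lets us treat a hold as a task in its own right.

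\begin{proposition}[Existence of Small Shields]\label{pr:shield}
There is a constant $C$ with the following property. Consider a task and numbers $\lambda$ and $N\geq1$. Set $r=M/\lambda$, and suppose that
\begin{equation}\label{eq:hyp}
|J|\,h\leq\lambda M\qquad\text{and}\qquad\lambda\geq N^{1/2}\max\{1,r\}^{3/7}.
\end{equation}
Then there is a shield with $|W_t|\leq C\lambda^2/h$ for all $t$, such that the following holds for each $t_1\in(s,s+h]$. If the points in $J\times(s,t_1]$ are $N$-tame and none of them hits the shield, then the task is not achieved at time $t_1$.
\end{proposition}

In particular, the shield has area at most $C\lambda^2$, while the rectangle may have area $r\lambda^2$.

\begin{proof}
Fix $R_0\geq7000^{100}$ for which Proposition \ref{pr:keeper} holds, and take $C=10^6R_0$. If $r\leq C$, we use $W_t=J$, whose length is at most $r\lambda^2/h$. We may therefore assume that $r>C$ and, by induction, that the proposition holds whenever the corresponding quotient is at most $r/2$.

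Set
\[
K=2\lceil6000\lambda\rceil,\qquad R_*=\lfloor M/K\rfloor,\qquad L=\frac{K^2}{576\,h}.
\]
Since $\lambda\geq1$, we have $12000\lambda\leq K\leq12002\lambda$. It follows that $R_0\leq R_*\leq r/12000$ and
\[
|J|/L\leq576\,\lambda M/K^2\leq R_*/10 .
\]

Divide the cells of the task, in order, into $R_*$ blocks of $K$ cells, and ignore the remainder. A block $b$ opens when $K/2$ of its cells are occupied, and $x_b$ is the median of their values at that moment. We run the keeper's rule, with $L$ as the unit of length and $h$ as the unit of time.

Suppose that the keeper puts $b$ on hold during a stage of size $R$, and write $\delta=R^{-0.3}$. We start a new task that has the $M'=K/2$ empty cells of $b$, the interval $J'=J\cap[x_b-L,x_b+L]$, and the duration $h'=\delta h$. (If $J'$ is empty, there is nothing to do.) The first condition of \eqref{eq:hyp} holds with $\lambda'=\delta K/144$, and then
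\[
r'=M'/\lambda'=72/\delta\leq r/2 .
\]
The second condition also holds, because $\lambda'\geq83\,\delta\lambda$ gives
\[
\lambda'(r')^{-3/7}\geq\lambda\,\delta^{10/7}=\lambda R^{-3/7}\geq\lambda r^{-3/7}\geq N^{1/2}.
\]
By induction, the new task has a shield whose width is at most
\[
C(\lambda')^2/h'\leq7000\,\delta\,C\lambda^2/h .
\]

Until the keeper stops, we let $W_t$ be the union of these shields over the blocks that are on hold. Its width is at most $7000R^{-0.01}C\lambda^2/h\leq C\lambda^2/h$. After the keeper stops, we let $W_t=U\cap J$, where $U$ is the named interval. Its width is then at most $2R_0L\leq C\lambda^2/h$.

Now suppose that the points in $J\times(s,t_1]$ are $N$-tame, that none of them hits the shield, and that the task is nevertheless achieved at time $t_1$. Let $S_b$ be the smallest interval that contains the values of block $b$ at time $t_1$. We claim that these intervals form a layout.

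If $b\in\cG$ and $x_b\notin S(\cG)$, then at least $K/4$ cells of $b$ held values outside $S(\cG)$ when $b$ opened. By Lemma \ref{lm:displace}, the number of such blocks is at most
\[
\frac4K\cdot6\max\{|S(\cG)|\,h,\,N\}^{1/2}
=\max\Big\{\frac{|S(\cG)|}{L},\,\frac{N}{Lh}\Big\}^{1/2}.
\]
This number is an integer, and $N\leq\lambda^2<Lh$, so \eqref{eq:layout} holds in our units.

By Proposition \ref{pr:keeper}, the keeper stopped at a time $t_0\leq t_1$, and some block $b$ that was then live has $S_b\subseteq U$ and $|S_b|<L$. No point arrived in $U\cap J$ during $(t_0,t_1]$, so all of the values that $b$ holds at time $t_1$ were already in place at time $t_0$. In particular, $b$ was open at time $t_0$, so it was on hold.

Taking $\cG=\{b\}$ in \eqref{eq:layout}, we find $x_b\in S_b$, and hence $S_b\subseteq J'$. The task attached to this hold was therefore achieved at time $t_0$, although its shield had not been hit. This contradicts the induction hypothesis.
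\end{proof}

\section{Tasks That Cannot Be Avoided}\label{se:pockets}

A shield is useful only if the decision maker has to achieve its task. We now show that a fast policy creates many such tasks. Let $C$ be the constant of Proposition \ref{pr:shield}, take $n$ large, and set
\begin{equation}\label{eq:T}
T=\Big\lfloor\Big(\frac{\log n}{1600\,C}\Big)^{1/2}\Big\rfloor,\qquad
D=\lceil T^{2.2}\rceil,\qquad\Lambda=\frac{D^2}{10^4\,T}.
\end{equation}
The times $j/200$ with $0\leq j\leq200T$ are called \emph{checkpoints}. Let $\Omega_n$ be the event that
\begin{enumerate}[(i)]
\item whenever $|S|\leq\Lambda$, every chain in $S\times(0,T]$ has fewer than $D/16$ points, and
\item whenever $|S|\leq10D$, at most $D/8$ points arrive in $S$ between any two successive checkpoints.
\end{enumerate}

To estimate $\P(\Omega_n)$, cover each such interval $S$ by a grid interval of length $2\Lambda$ or $20D$. For (i), use \eqref{eq:chain} with $A=D^2/5000$. For (ii), use the Chernoff bound for a Poisson variable of mean $D/10$. There are $O(nT)$ rectangles, and each fails with probability $e^{-\Omega(D)}$. Since $D/\log n\rightarrow\infty$, we have $\P(\Omega_n)\rightarrow1$.

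Next we record a discrete form of the Hardy--Littlewood maximal inequality.

\begin{lemma}[Crowded Indices]\label{lm:cover}
Let $0=y_0\leq y_1\leq\cdots\leq y_{p+1}=n$. Call $j\in\{1,\ldots,p\}$ \emph{$\gamma$-crowded} if
\[
y_b-y_a\leq\gamma\,(b-a-1)\qquad\text{whenever } a<j<b .
\]
Then at most $2n/\gamma$ indices fail to be $\gamma$-crowded.
\end{lemma}

\begin{proof}
Cover the failures by a minimal family of sets $\{a_i+1,\ldots,b_i-1\}$ that violate the inequality, listed from left to right. Minimality gives $b_i\leq a_{i+2}$. Hence the intervals $[y_{a_i},y_{b_i}]$ with $i$ even have disjoint interiors, and so do those with $i$ odd. Therefore $\gamma\sum_i(b_i-a_i-1)\leq2n$.
\end{proof}

Divide the array into $\lfloor n/D\rfloor$ \emph{groups} of $D$ consecutive cells, and ignore the remainder. A group is \emph{marked} at a checkpoint if at least $D/4$ of its cells are occupied. At each checkpoint, the medians of the values stored in the marked groups form an increasing sequence. We call a marked group \emph{firm} if its index in this sequence is $\Lambda$-crowded.

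Let $s_g$ be the first checkpoint at which group $g$ is marked, and let $y(g)$ be its median at that time. If $g$ is firm at time $s_g$, then from that time on we call it a \emph{post}.

\begin{definition}[Pocket]
A \emph{pocket} at the checkpoint $s$ is given by two groups $g<g'$ that are posts by time $s$ and have $y(g)<y(g')$. It consists of the interval $J=[y(g),y(g')]$ and the $M$ cells strictly between these groups that are empty at time $s$. We require that
\[
|J|\leq20M\qquad\text{and}\qquad M\leq T^{3.25}.
\]
\end{definition}

The pockets at time $s$ are determined by the history up to time $s$.

\begin{lemma}[Abundance of Pockets]\label{lm:pockets}
Suppose that $n$ is large, that $\Omega_n$ occurs, and that the array is full at time $T$. Then the cells of every pocket hold values in its interval at time $T$. Moreover, at some checkpoint there are at least $\sqrt n$ pockets with disjoint intervals.
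\end{lemma}

\begin{proof}
By the \emph{span} of a group we mean the smallest interval that contains its values at time $T$. If the span has length at most $\Lambda$, then Lemma \ref{lm:displace} shows that fewer than $D/8$ cells of the group ever held a value outside it. Whenever such a group is marked, its median therefore lies in its span.

We claim that every firm group has a span of length at most $\Lambda$. Otherwise, number the groups that are marked at the checkpoint in question, and let $y_j$ be their medians. Let $a+1,\ldots,b-1$ be the maximal run that contains the firm group and has all spans longer than $\Lambda$. Each of $y_a$ and $y_b$ is an endpoint of $[0,n]$ or lies in the span of its own group. Thus $[y_a,y_b]$ contains the $b-a-1$ long spans, which contradicts firmness. It follows that $y(g)$ lies in the span of $g$ for every post $g$, and this proves the first assertion.

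Call a group \emph{regular} if it becomes a post and its span has length at most $10D$. By Lemma \ref{lm:cover}, the number of groups that are not regular is at most
\[
200T\cdot\frac{2n}{\Lambda}+\frac{n}{10D}=\{0.1+o(1)\}\,\frac nD .
\]

A regular group $g$ still has at least $D/2$ empty cells at time $s_g$. Indeed, fewer than $D/4$ of its cells were occupied at the preceding checkpoint. Since then, at most $D/8$ cells have received a first value inside its span, and fewer than $D/8$ have received a first value outside it.

Now number the regular groups from left to right, and apply Lemma \ref{lm:cover} to their positions $y(g)$ with $\gamma=10D$. At least $0.6\,n/D$ of them are crowded, so for some checkpoint $s$ at least $0.003\,n/(DT)$ crowded groups have $s_g=s$. Divide these, in order, into disjoint triples.

For the middle member of each triple, take the nearest regular groups $g$ and $g'$ on its two sides that are marked by time $s$. They lie within the range of the triple. If there are $d\geq1$ regular groups strictly between them, then each of these has at least $D/2$ empty cells at time $s$. Hence
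\[
y(g')-y(g)\leq10Dd\leq20M .
\]
Different triples give disjoint intervals and disjoint sets of cells, so at most $n/T^{3.25}$ of them have $M>T^{3.25}$. The number of triples is of order at least $n/T^{3.2}$, so more than $\sqrt n$ pockets remain.
\end{proof}

\section{The Lower Bound}\label{se:lower}

We use one standard fact about Poisson processes; see Br\'emaud (1981, Chapter VIII).

\begin{proposition}[Avoidance Martingale]\label{pr:avoid}
Let $W_t$, $s<t\leq s+h$, be a predictable family of sets of bounded measure. For a Poisson process of unit intensity, the process
\[
Z_t=\one(\text{no point hits $W$ during }(s,t])\,\exp\Big\{\int_s^t|W_u|\,du\Big\}
\]
is a martingale with $Z_s=1$. Under the measure with density $Z_{s+h}$, the points in $(s,s+h]$ have predictable intensity $\one(x\notin W_t)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a policy, and put its auxiliary randomness into the initial $\sigma$-field. Fix a checkpoint $s$, and condition on the history up to time $s$. Suppose that there are $\nu=\lceil\sqrt n\,\rceil$ pockets with disjoint intervals $J_1,\ldots,J_\nu$, and choose such a family by a fixed rule.

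We regard each pocket as a task of duration $h=T$, and we take $\lambda=20T$ and $N=T^{1/14}$. Since $r\leq T^{9/4}$, we have
\[
N^{1/2}\max\{1,r\}^{3/7}\leq T^{1/28}\,T^{27/28}\leq\lambda ,
\]
so \eqref{eq:hyp} holds. By Proposition \ref{pr:shield} and \eqref{eq:T}, each pocket has a shield whose area is at most $400\,CT^2\leq\frac14\log n$.

Let $Z^{(i)}$ be the terminal value of the avoidance martingale for the $i$th shield. We have $\E[Z^{(i)}]=1$ and $0\leq Z^{(i)}\leq n^{1/4}$. For $i\neq j$ the shields are disjoint, so $Z^{(i)}Z^{(j)}$ is the terminal value for their union, and it also has mean one. The $Z^{(i)}$ are thus uncorrelated, however the policy couples its actions in different pockets. Each has variance at most $n^{1/4}$, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\P\Big(\sum_{i=1}^\nu Z^{(i)}\leq\frac\nu2\Big)\leq4n^{-1/4}.
\end{equation}

Next, let $B_i$ be the event that the points in $J_i\times(s,s+T]$ are not $N$-tame. This rectangle has area at most $T^5$. Map it to a square of the same area, and draw a grid with mesh of order $T^{-3}$. Every subrectangle of area $A$ lies in a grid rectangle of area at most $A+1$. On $B_i$, one of the $T^{O(1)}$ grid rectangles therefore has a chain of at least $2.9\max\{A',N\}^{1/2}$ points, where $A'$ is its area.

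Under the measure with density $Z^{(i)}$ the intensity is at most one, so \eqref{eq:chain} applies. Since $e<2.9$, we obtain
\[
\E[Z^{(i)}\one(B_i)]\leq T^{O(1)}\exp\{-\Omega(T^{1/28})\}=o(1/T).
\]
Markov's inequality then gives
\begin{equation}\label{eq:markov}
\P\Big(\sum_{i=1}^\nu Z^{(i)}\one(B_i)\geq\frac\nu2\Big)=o(1/T).
\end{equation}

Outside the events in \eqref{eq:cheb} and \eqref{eq:markov}, some pocket has tame points and a shield that is never hit. By Proposition \ref{pr:shield}, its task is not achieved at time $T$. We now sum over the checkpoints and use Lemma \ref{lm:pockets} to get
\[
\P(\text{the array is full at time }T)\leq\P(\Omega_n^c)+(200T+1)\{4n^{-1/4}+o(1/T)\}=o(1),
\]
uniformly over all policies.

Finally, the number of observations by time $T$ is Poisson with mean $nT$, so it exceeds $nT/2$ with probability tending to one. Hence
\[
\sup_\pi\P(\tau_n(\pi)\leq nT/2)\rightarrow0,
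\]
and this proves \eqref{eq:main}. It follows that $\vrep_n=\Omega(n\sqrt{\log n})$, and the matching upper bound is in \eqref{eq:JKM}.
\end{proof}

\section{Concluding Observations}\label{se:conclusion}

Theorem \ref{thm:main} says that patience sorting in fixed blocks is optimal up to a constant factor. No scheme for sharing unused values among distant parts of the array can improve the order. The constant that our proof provides is extremely small, and we do not know whether $\vrep_n/(n\sqrt{\log n})$ converges.

A second problem arises if the decision maker may also \emph{erase} stored values. Lemma \ref{lm:displace} uses the fact that an occupied cell stays occupied, and the lemma fails once this is lost. Our argument does not decide whether erasure changes the order of the completion time.

Finally, the bound in Proposition \ref{pr:lowertail} has the form of a Gumbel distribution function, and Proposition \ref{pr:upper} shows that its centering is correct to within a constant. It is natural to conjecture that $v_n/n-\frac12\log n$ converges and that, without replacement, the optimal completion time has a Gumbel limit on the scale $n$.

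\end{document}
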